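\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A short proof of the explicit Berry-Esseen bound\\ for uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubois used complex projective metrics to prove a Berry-Esseen inequality with explicit constants for uniformly
expanding Markov maps. We give a short and elementary proof of his theorem, under the same hypotheses and with a
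smaller constant. An induction shows that the Laplace transforms of the Birkhoff sums have no zero in a fixed
disc, and this replaces the whole spectral analysis of the perturbed transfer operator.
\end{abstract}

\section{Introduction}

For a sum of $n$ independent copies of a centered random variable with variance $\sigma^2>0$ and third absolute
moment $\mu_3$, the error in the normal approximation is at most $3\mu_3/(\sigma^3\sqrt n)$. This is the
Berry-Esseen theorem (\cite{Fe71}). The rate $1/\sqrt n$ persists for Birkhoff sums over expanding maps of the
interval (\cite{RE83}) and over shifts of finite type (\cite{CP90}). These results rest on the perturbation theory
of an isolated eigenvalue and leave the constant undetermined. An explicit constant was found by Dubois
(\cite{Dub11}, Theorem 1.1), and our purpose is to give a simpler proof of his result.

Let $T$ be a map of $[0,1]$ with full branches, expansion rate $\gamma>1$ and distortion constant $G$, and let $P$
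be its Gibbs measure. Let $f$ be a real Lipschitz observable with $\esp[f]=0$. Put
$S_nf=\sum_{k=0}^{n-1}f\circ T^k$ and $\sigma^2=\lim n^{-1}\esp[(S_nf)^2]$, and write $\Phi$ for the standard normal
distribution function. The precise hypotheses, which are those of \cite{Dub11}, are given in
Section \ref{sec-not}.

\begin{theorem}\label{main}
If $\sigma>0$, then for every $x\in\R$ and every $n\geq1$,
$$
\left|P\left(\frac{S_nf}{\sigma\sqrt n}\leq x\right)-\Phi(x)\right|
\leq 9408\,\frac{\cosh^6(D_\R/4)\,\|f\|_\infty\left(\|f\|_\infty+|f|_\ell\right)^2}{\sigma^3\sqrt n},
$$
where
\begin{equation}\label{eq-DR}
D_\R=\frac{2(\gamma^2G+1)}{\gamma(\gamma-1)}+2\log\frac{2\gamma^2G+\gamma+1}{\gamma-1}.
\end{equation}
The factor $9408\cosh^6(D_\R/4)$ can be replaced by the smaller quantity $1764\,e^{D_\R}$.
\end{theorem}

Dubois' theorem is the first assertion with $11460$ in place of $9408$. The second assertion lowers the growth of
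the constant from $e^{3D_\R/2}$ to $e^{D_\R}$.

The proof in \cite{Dub11} builds on Rugh's theory of complex cones (\cite{Rugh10}). It shows that the perturbed
transfer operator contracts a complex projective metric, and deduces that it has a leading eigenvalue $\lambda(z)$
and left and right eigenvectors, all holomorphic in $z$. It then writes
$\esp[e^{zS_nf}]=\lambda(z)^n\varphi_n(z)$ and estimates the two factors separately. Kloeckner (\cite{Kl19a}) later
obtained an explicit Berry-Esseen bound for Markov operators that contract a hyperplane of a Banach algebra. His
proof also goes through the leading eigenvalue, which is controlled by the effective perturbation theory of
\cite{Kl19b}. His bound takes the contraction rate as an input, and it involves the cube of the full norm of $f$,
whereas Theorem \ref{main} has one factor $\|f\|_\infty$.

Our approach needs neither a perturbed eigenvalue nor a projective metric. Apart from a variance estimate, all we
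prove about the dynamics is that
\begin{equation}\label{eq-zf}
\esp[e^{zS_nf}]\neq0\qquad\text{for all } n \text{ and all } |z|\leq\delta,
\end{equation}
with an explicit $\delta$. The reason is that a suitable power of the perturbed operator preserves the set of
functions whose Lipschitz constant is smaller than the modulus of their mean. Given (\ref{eq-zf}), the trivial
inequality $|S_nf|\leq n\|f\|_\infty$ bounds all the Taylor coefficients of $\log\esp[e^{zS_nf}]$, and the theorem
follows. Only two results are quoted: the existence of the invariant density, which is needed to state the theorem,
and Esseen's smoothing inequality.

Each ingredient has a history. Contraction by coupling in a truncated metric comes from Hairer and Mattingly
(\cite{HM08}), and was brought to transfer operators in \cite{St17} and \cite{KLS15}; see \cite{KKM} for another
explicit coupling. Central limit theorems were derived from the absence of zeros in \cite{IS79}, \cite{Bryc93} and
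\cite{LPRS16}, and the passage from Taylor coefficients to a Berry-Esseen bound is Statulevi\v{c}ius' method of
cumulants (see \cite{DJS22}). For spin systems, the absence of zeros is deduced from Markov chain arguments in
\cite{LWYY}. From \cite{Dub11} we keep the idea of controlling Taylor coefficients by a one-sided bound on the real
part, which is applied there to $\log\lambda(z)$. Property (\ref{eq-zf}) is also a by-product of that paper. Our
contribution is the observation that it can be proved first, in a few lines, and with a radius large enough to
give the full theorem.

Section \ref{sec-not} describes the setting. In Section \ref{sec-contr} we prove a contraction estimate for the
unperturbed operator, and in Section \ref{sec-zero} we deduce (\ref{eq-zf}). The proof of Theorem \ref{main} is
completed in Section \ref{sec-proof}.

\section{Notations}\label{sec-not}

Let $X=[0,1]$, equipped with a metric $d\leq1$ that induces the usual topology. The Lipschitz constant of
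$u:X\to\C$ with respect to $d$ is written $|u|_\ell$.

Up to a Lebesgue null set, $X$ is a finite or countable disjoint union of open intervals $I_j$, $j\in J$. The map
$T:X\to X$ sends each $I_j$ monotonically onto $(0,1)$, with a nonvanishing derivative. Let
$\sigma_j:X\to\overline{I_j}$ be the inverse branches, let $g=-\log|T'|$, and let
$$ \LL u=\sum_{j\in J}e^{g\circ\sigma_j}\,u\circ\sigma_j $$
be the transfer operator.

\begin{assumption}\label{ass}
There are constants $\gamma>1$ and $G>0$ such that:
\begin{itemize}
\item[(A1)] $d(\sigma_jx,\sigma_jy)\leq\gamma^{-1}d(x,y)$ for all $j\in J$ and $x,y\in X$;
\item[(A2)] $|g\circ\sigma_j|_\ell\leq G$ for all $j\in J$;
\item[(A3)] the function $\LL1$ is bounded.
\end{itemize}
\end{assumption}

It is classical that there is a Lipschitz function $h>0$ with $\LL h=h$ and $\int h\,dx=1$ (see for instance
\cite{KKM}). The Gibbs measure is $P=h\,dx$, and $\esp$ denotes the corresponding expectation. We work with the
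normalized operator $Qu=\LL(hu)/h$. It satisfies $Q1=1$ and, by a change of variables,
\begin{equation}\label{eq-dual}
\esp[(v\circ T)\,u]=\esp[v\,Qu]
\end{equation}
for bounded measurable $u$ and $v$. In particular $P$ is $T$-invariant and $\esp[Qu]=\esp[u]$.

\begin{remark}
As in \cite{Dub11}, one may instead take a continuous map $T$ of a compact metric space of diameter at most $1$,
with right inverses $\sigma_j$ and any potential $g$ satisfying Assumption \ref{ass}. Subtract a constant from $g$
so that the leading eigenvalue of $\LL$ is $1$, and replace $dx$ by the eigenmeasure. Then (\ref{eq-dual}) still
holds, and everything below applies unchanged.
\end{remark}

We fix a nonzero real Lipschitz function $f$ with $\esp[f]=0$, and put $F=\|f\|_\infty+|f|_\ell$. We shall use the
constants
$$ r=\frac{\gamma}{\gamma-1},\qquad K=rG,\qquad B=r(1+K),\qquad \kappa=\frac{e^{-K}}2. $$
Let $m\geq1$ be the least integer such that $\gamma^m\geq2B$, and set
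$$ \delta=\frac1{7me^KF}. $$

Finally, consider the truncated metric $\rho=\min(1,Bd)$, and define
$$ |u|_\rho=\sup_{x\neq y}\frac{|u(x)-u(y)|}{\rho(x,y)},\qquad \|u\|=\|u\|_\infty+|u|_\rho. $$
This is a norm on the complex Lipschitz functions, and $\|uv\|\leq\|u\|\,\|v\|$. Since $d\leq\rho\leq1$, we have
\begin{equation}\label{eq-sup}
\|f\|\leq F\qquad\text{and}\qquad \|u\|_\infty\leq|\esp[u]|+|u|_\rho .
\end{equation}

\section{Contraction of the transfer operator}\label{sec-contr}

\begin{lemma}\label{lem-contr}
For every Lipschitz function $u:X\to\C$,
$$ |Qu|_\rho\leq|u|_\rho\qquad\text{and}\qquad |Q^mu|_\rho\leq(1-\kappa)|u|_\rho. $$
\end{lemma}

\begin{proof}
As $X$ is compact and $h>0$, the number $b=|\log h|_\ell$ is finite. Each term of the sum $\LL h$ has a
$(G+b/\gamma)$-Lipschitz logarithm, hence so does the sum, which is $h$. Thus $b\leq G+b/\gamma$, that is,
$b\leq K$.

For $w\in J^k$, put $\sigma_w=\sigma_{w_k}\circ\dots\circ\sigma_{w_1}$. Then $Q^ku=\sum_wp_w\,u\circ\sigma_w$, where
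$\sum_wp_w=1$ and
$$ \log(hp_w)=\sum_{i=1}^kg\circ\sigma_{w_i}\circ\dots\circ\sigma_{w_1}+\log h\circ\sigma_w. $$
The right-hand side has Lipschitz constant at most $G(1+\dots+\gamma^{1-k})+K\gamma^{-k}=K$.

Take two points $x$ and $y$, named so that $h(x)\leq h(y)$, and put $s=d(x,y)$ and $\eta=e^{-Ks}$. By the above,
$p_w(x)\geq\eta\,p_w(y)$ for all $w$. Write
\begin{align*}
Q^ku(x)-Q^ku(y)&=\eta\sum_wp_w(y)\big(u(\sigma_wx)-u(\sigma_wy)\big)\\
&\quad+\sum_w\big(p_w(x)-\eta\,p_w(y)\big)\big(u(\sigma_wx)-Q^ku(y)\big).
\end{align*}
The weights in the second sum are nonnegative and add up to $1-\eta$. Moreover
$|u(\sigma_wx)-Q^ku(y)|\leq|u|_\rho$, because $Q^ku(y)$ is an average of values of $u$. Therefore
$$ |Q^ku(x)-Q^ku(y)|\leq A_k|u|_\rho,\qquad A_k=\eta\min(1,B\gamma^{-k}s)+1-\eta. $$
Since $1-\eta\leq Ks$ and $B\gamma^{-m}\leq1/2$, we get
$$ A_1\leq\min\big(1,\,(B/\gamma+K)s\big),\qquad A_m\leq\min\big(1-\eta/2,\,(K+1/2)s\big). $$
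Now $B/\gamma+K=B-1$, so $A_1\leq\rho(x,y)$. Also $\eta/2\geq\kappa$, and $\kappa(1+K)\leq1/2$ gives
$K+1/2\leq(1-\kappa)(1+K)\leq(1-\kappa)B$. So $A_m\leq(1-\kappa)\rho(x,y)$.
\end{proof}

\begin{corollary}\label{cor-var}
The limit $\sigma^2$ exists, and for all $n\geq1$,
$$ \sigma^2\leq\frac{\|f\|_\infty}{\delta},\qquad \big|\esp[(S_nf)^2]-n\sigma^2\big|\leq\frac1{\delta^2}. $$
\end{corollary}

\begin{proof}
Let $C_k=\esp[(f\circ T^k)f]=\esp[f\,Q^kf]$. Since $Q^kf$ has mean zero, (\ref{eq-sup}) and Lemma \ref{lem-contr}
give $|C_k|\leq\|f\|_\infty F(1-\kappa)^j$ for $jm\leq k<(j+1)m$. Summing over these blocks and using
$mF/\kappa\leq1/(2\delta)$, we find
$$ \sum_{k\geq0}|C_k|\leq\|f\|_\infty\frac{mF}{\kappa}\leq\frac{\|f\|_\infty}{2\delta},\qquad
\sum_{k\geq0}k|C_k|\leq\Big(\frac{mF}{\kappa}\Big)^2\leq\frac1{4\delta^2}. $$
As $\esp[(S_nf)^2]=nC_0+2\sum_{k=1}^n(n-k)C_k$, we have $\sigma^2=C_0+2\sum_{k\geq1}C_k$ and
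$n\sigma^2-\esp[(S_nf)^2]=2\sum_{k\geq1}\min(k,n)C_k$. Both bounds follow.
\end{proof}

\section{Absence of zeros}\label{sec-zero}

\begin{lemma}\label{lem-zero}
If $z\in\C$ and $|z|\leq\delta$, then $\esp[e^{zS_nf}]\neq0$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Let $Q_zu=Q(e^{zf}u)$. Applying (\ref{eq-dual}) $n$ times gives $\esp[e^{zS_nf}]=\esp[Q_z^n1]$. In operator norm,
$\|Q\|\leq1$ by Lemma \ref{lem-contr}, so $\|Q_z-Q\|\leq\|e^{zf}-1\|\leq e^{\delta F}-1$. Expanding
$(Q+(Q_z-Q))^k$, we get for $0\leq k\leq m$
\begin{equation}\label{eq-pert}
\|Q_z^k-Q^k\|\leq e^{m\delta F}-1\leq\frac76\,m\delta F=\frac\kappa3.
\end{equation}
Here we used $e^t-1\leq t/(1-t)$ with $t=m\delta F\leq1/7$.

Now set
$$ W(u)=|\esp[u]|-|u|_\rho, $$
and note that $|W(u)-W(v)|\leq\|u-v\|$. It suffices to show that $W(Q_z^n1)>0$ for all $n$. For $n<m$,
(\ref{eq-pert}) gives $W(Q_z^n1)\geq1-\kappa/3>0$. Next, suppose that $W(u)>0$. Then $\|u\|<3|\esp[u]|$ by
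(\ref{eq-sup}), and $W(Q^mu)\geq\kappa|\esp[u]|$ by Lemma \ref{lem-contr}. Hence
$$ W(Q_z^mu)\geq W(Q^mu)-\frac\kappa3\|u\|>0. $$
The claim thus passes from $n$ to $n+m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We use Esseen's smoothing inequality (\cite{Fe71}, Section XVI.3): for any real random variable $Y$ with mean zero
and any $\tau>0$,
\begin{equation}\label{eq-esseen}
\sup_x|P(Y\leq x)-\Phi(x)|\leq\frac1\pi\int_{-\tau}^{\tau}\frac{\big|\esp[e^{itY}]-e^{-t^2/2}\big|}{|t|}\,dt
+\frac{24}{\pi\sqrt{2\pi}\,\tau}.
\end{equation}

\begin{lemma}\label{lem-be}
Let $Y$ be a bounded real random variable with mean zero. Let $R>0$ and $\epsilon\geq1/R$. Assume that
$|\esp[Y^2]-1|\leq\epsilon^2$ and that
$$ 0<\big|\esp[e^{zY}]\big|\leq\exp(\epsilon R^3)\qquad\text{for }|z|\leq R. $$
Then $\sup_x|P(Y\leq x)-\Phi(x)|\leq36\epsilon$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\leq1/36$. On a neighbourhood of the disc $|z|\leq R$, the function $\esp[e^{zY}]$ has a
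holomorphic logarithm $\psi(z)=\sum_{k\geq2}c_kz^k$, with $c_2=\esp[Y^2]/2$. On the circle $|z|=R$, the function
$\epsilon R^3-\Re\psi$ is nonnegative and has mean $\epsilon R^3$. This gives Carath\'eodory's inequality
$$ |c_k|R^k=\left|\frac1\pi\int_0^{2\pi}\big(\epsilon R^3-\Re\psi(Re^{i\theta})\big)e^{-ik\theta}\,d\theta\right|
\leq2\epsilon R^3, $$
so that $|c_k|\leq2\epsilon^{k-2}$ for $k\geq3$.

Let $\tau=1/(10\epsilon)$. For real $t$ with $|t|\leq\tau$, the number $\zeta=\psi(it)+t^2/2$ therefore satisfies
$$ |\zeta|\leq\frac{\epsilon^2t^2}2+\frac{20}9\,\epsilon|t|^3\leq\frac{t^2}4. $$
Since $|e^\zeta-1|\leq|\zeta|e^{|\zeta|}$, we get $|\esp[e^{itY}]-e^{-t^2/2}|\leq|\zeta|e^{-t^2/4}$. We have
$\int_\R|t|e^{-t^2/4}dt=4$ and $\int_\R t^2e^{-t^2/4}dt=4\sqrt\pi$, so the right-hand side of (\ref{eq-esseen}) is
at most
\[ \frac{2\epsilon^2}\pi+\frac{80\,\epsilon}{9\sqrt\pi}+\frac{240\,\epsilon}{\pi\sqrt{2\pi}}
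\leq(0.02+5.02+30.48)\,\epsilon\leq36\epsilon. \qedhere \]
\end{proof}

We apply Lemma \ref{lem-be} with
$$ Y=\frac{S_nf}{\sigma\sqrt n},\qquad R=\delta\sigma\sqrt n,\qquad
\epsilon=\frac{\|f\|_\infty}{\delta^2\sigma^3\sqrt n}. $$
Corollary \ref{cor-var} says that $\epsilon R\geq1$ and $|\esp[Y^2]-1|\leq R^{-2}\leq\epsilon^2$. For $|z|\leq R$ we
have $|zY|\leq n\delta\|f\|_\infty=\epsilon R^3$, and $\esp[e^{zY}]\neq0$ by Lemma \ref{lem-zero}. We conclude that
\begin{equation}\label{eq-final}
\sup_x\left|P\left(\frac{S_nf}{\sigma\sqrt n}\leq x\right)-\Phi(x)\right|
\leq36\epsilon=1764\,(me^K)^2\,\frac{\|f\|_\infty F^2}{\sigma^3\sqrt n}.
\end{equation}
This bound is already explicit. It only remains to express it in terms of $D_\R$.

\begin{lemma}\label{lem-const}
We have $(me^K)^2\leq e^{D_\R}\leq\frac{16}3\cosh^6(D_\R/4)$.
\end{lemma}

\begin{proof}
Put $q=(\gamma+1)/(\gamma-1)$, so that $1\leq q\leq2r$. By (\ref{eq-DR}), the first inequality reads $m\leq H$,
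where
$$ H=e^{1/(\gamma(\gamma-1))}\,(2\gamma K+q). $$
This is clear if $m=1$. If $m\geq2$, we use $\gamma^{m-1}<2B$, together with the elementary inequalities
$\log\gamma\geq2/q$ and $\log(2r)\leq2r/e\leq3r/4$. They give
$$ m\leq2(m-1)\leq q\log(2B)\leq q\big(K+\log(2r)\big)\leq2rK+\tfrac34rq. $$
The last expression is at most $H$, because
$$ e^{1/(\gamma(\gamma-1))}\geq1+\frac1{\gamma(\gamma-1)}=r\,(1-\gamma^{-1}+\gamma^{-2})
\geq r\max\big(\gamma^{-1},\tfrac34\big). $$
For the second inequality, square $\cosh^3t\geq(e^{3t}+3e^t)/8\geq\sqrt3\,e^{2t}/4$ and take $t=D_\R/4$.
\end{proof}

Since $1764\cdot16/3=9408$, Theorem \ref{main} follows from (\ref{eq-final}) and Lemma \ref{lem-const}. \qed

\end{document}
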